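# The spectrum of a quantum graph under arbitrary degeneration of its edge lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix arbitrary self-adjoint vertex conditions on a finite graph. We show that, uniformly in the edge lengths, the Laplacian is comparable to a direct sum of operators on one or two intervals. The decomposition depends on the lengths only through their ordering. It gives an explicit two-sided estimate for every eigenvalue, with constants independent of the lengths and of the index. Eigenvalues escape to −∞ according to exactly three laws, whose multiplicities and leading coefficients we determine. We also find the norm-resolvent asymptotics for edges shrinking at arbitrary rates, with no non-resonance assumption. It follows that the non-resonance condition of Berkolaiko, Latushkin and Sukhtaiev is necessary as well as sufficient, which answers a question of Berkolaiko and Colin de Verdière.

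## 1. Introduction

What happens to a quantum graph with fixed vertex conditions when its edge lengths degenerate? The best previous results are the following.

- **Bounds.** The spectrum is bounded below by $-C(1+\ell_{\min}^{-1})$ [Ku, KS]. Hussein [Hu], building on [BL], bounded each negative eigenvalue from both sides. His upper and lower bounds generally have different orders as edges shrink.
- **One scale.** Berkolaiko and Colin de Verdière [BC] classified the eigenvalue asymptotics when all lengths are proportional to $\varepsilon$.
- **Two scales.** Berkolaiko, Borisov and King [BBK] found the escape rate $\varepsilon^{-2/3}$ on a two-edge graph. They conjectured that $\varepsilon^{-1}$ and $\varepsilon^{-2/3}$ are the only escape rates on two-scale graphs. With Royer [BBKR], they proved this when all long edges are infinite.
- **Limits.** Berkolaiko, Latushkin and Sukhtaiev [BLS] proved norm-resolvent and spectral convergence under a non-resonance condition. Related models with rescaled coefficients are treated in [Ca, Bo]. Necessity of the condition was known for scale-invariant vertex conditions [BLS], for uniformly shrinking graphs [BC], and for the example of [BBK]. The general question is stated as open in [BC].

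We place no restriction on the number of scales or on their relative sizes. The new results are:

1. A structure theorem reducing every graph to single intervals and copies of the two-edge example of [BBK] (Theorem 1).
2. The order of every eigenvalue, positive or negative, uniformly in the lengths (Theorem 2). The only exception is near thresholds where an eigenvalue can cross zero.
3. The leading coefficients of all eigenvalues escaping to $-\infty$ under an arbitrary degeneration (Theorem 3).
4. The resolvent asymptotics in the resonant case, and an exact criterion for convergence (Theorems 4 and 5).

We do not consider length-dependent vertex conditions, or the meromorphy of branches studied in [BBKR].

## 2. Setting and results

### 2.1 Channels

The graph has finitely many edges of lengths $\ell_e\in(0,\infty)$ and finitely many leads (half-lines), possibly none. Split a function on a finite edge into
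$$f_e^\pm(s)=\frac{f_e(s)\pm f_e(\ell_e-s)}{\sqrt2},\qquad 0<s<\ell_e/2 .$$
This replaces the edge by an *even* and an *odd channel*, each of length $\ell_e/2$. A lead counts as an even channel of infinite length. Denote the channel lengths by $a_1,\dots,a_m$, and put $L=\max a_i$.

The splitting preserves $\|f\|$ and $\|f'\|$. It identifies the Hilbert space with $\mathcal H=\bigoplus L^2(0,a_i)$, and the edgewise $H^1$ functions with
$$\mathcal H^1=\{f:\ f_i\in H^1(0,a_i),\ f_i(a_i)=0\text{ on odd channels}\}.$$

Self-adjoint vertex conditions are given by a subspace $V\subset\mathbb C^m$ and a Hermitian form $\theta$ on $V$ [Ku]. Forms are linear in the first argument. The Laplacian $H=H_\ell$ has the quadratic form
$$h[f]=\|f'\|^2+\theta[f(0)],\qquad f\in\mathcal H^1,\quad f(0)\in V .$$
Its domain consists of the channelwise $H^2$ functions that satisfy a Neumann (even) or Dirichlet (odd) condition at each finite far end, and whose data $(F,G)=(f(0),f'(0))$ lie in the Lagrangian subspace
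$$\mathcal L=\{(F,G):\ F\in V,\ \langle G,v\rangle=\theta(F,v)\text{ for all }v\in V\}.$$
Let $\lambda_1\le\lambda_2\le\cdots$ be the min–max values of $H$. On a compact graph these are all the eigenvalues. If there are leads, they are the negative eigenvalues followed by zeros.

A *chamber* is a set of lengths of the form $\{\ell_{e_1}\le\ell_{e_2}\le\cdots\}$. Finitely many chambers cover all metrics. In a chamber we number the channels as follows:

> first the even channels by increasing length, then the odd channels by decreasing length.

Put $V_p=V\cap\mathbb C^{\{1,\dots,p\}}$, and write $v_A$ for the restriction of a vector to the indices in $A$.

For real $x,y$, we write $x\lesssim y$ if $x\le sy$ for some $s\in[C^{-1},C]$. We write $x\asymp y$ if $x\lesssim y\lesssim x$, so that $x$ and $y$ have the same sign and comparable size. In Theorems 1 and 2, $C$ depends only on the graph and its vertex conditions.

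### 2.2 The structure theorem

The next lemma is a version of the known normal form under triangular congruence [Sz, BCh, NT]. We include its short proof.

**Lemma 1.** *There are a set $J\subset\{1,\dots,m\}$ and an invertible upper triangular matrix $U$, with columns $u_j$, such that $(u_j)_{j\in J}$ is a basis of $V$ and the matrix $\Pi=(\theta(u_i,u_j))_{i,j\in J}$ is a direct sum of*

- *singletons $\{i\}$, with sign $\Pi_{ii}\in\{-1,0,1\}$;*
- *pairs $\{i<j\}$, with matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.*

*The set $J$ and the matrix $\Pi$ are unique.*

Write $i^*$ for the partner of $i$, with $i^*=i$ for a singleton of sign $\pm1$. Singletons of sign $0$ are *null*. A *negative block* $(i,j)$ is either a pair $i<j$, or a singleton of sign $-1$, in which case $j=i$.

For $t>0$, let $H^t$ be the operator with vertex data $(\mathbb C^J,t\Pi)$, and let $h^t$ be its form. It is a direct sum of single channels with a Dirichlet, Neumann or Robin condition at $0$, and of pairs of channels joined by
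$$f_i'(0)=t f_j(0),\qquad f_j'(0)=t f_i(0).\tag{1}$$

**Theorem 1.** *Let $K=\max(\|U\|,\|U^{-1}\|)^2$. For every $\ell$ in the chamber there is an isomorphism $T$ of $\mathcal H$ with $\|T^{\pm1}\|^2\le K$. It maps the form domain of $H^t$ onto that of $H$, and*
$$K^{-1}h^{K}[g]\le h[Tg]\le K\,h^{1/K}[g].$$
*Consequently $\lambda_k(H^K)\lesssim\lambda_k(H)\lesssim\lambda_k(H^{1/K})$ for all $k$, with constant $K^2$.*

### 2.3 The order of every eigenvalue

For $\tau>0$, form a list of numbers from the following table. Here $a=a_i$ and $b=a_j$, with $b=a$ for a singleton. A pair of even channels contributes two entries.

| Block | Entry |
|---|---|
| negative, $i$ and $j$ even | $-\max\{1,\ a^{-2/3},\ (ab)^{-1/2}\}$ |
| negative, $i$ even, $j$ odd | $-\min\{\max(1,a^{-2/3}),\ \max(b^2,b/a)\}$ |
| negative, $i$ and $j$ odd, provided $ab>\tau$ | $-\min\{1,b^2\}$ |
| even null singleton | $0$ |
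| even singleton of sign $+1$, or even pair | $(ab)^{-1/2}$ |

Sort the list as $\mu^\tau_1\le\mu^\tau_2\le\cdots$, continue it by $+\infty$, and put
$$\Lambda_k^\tau=\min\{\mu_k^\tau,\ k^2/L^2\}.$$

**Theorem 2.** *There is $\tau\ge1$, independent of the lengths, such that for all lengths and all $k$,*
$$\Lambda_k^{1/\tau}\lesssim\lambda_k\lesssim\Lambda_k^{\tau}.$$
*In particular $\lambda_k\asymp\Lambda_k^1$ for all $k$, unless some odd–odd negative block has $\tau^{-1}<a_ia_j\le\tau$. Without exception,*
$$\max\{1,-\lambda_k\}\asymp\max\{1,-\Lambda_k^1\}.$$

The exceptional range cannot be removed, because an odd–odd block of $H^t$ has a zero eigenvalue when $a_ia_j=t^{-2}$.

An entry below $-1$ requires $a<1$, and for $a<1$ the second row equals $-\min\{a^{-2/3},b/a\}$. This gives the following.

**Corollary (three laws).** *There is $C$ such that, for all lengths, every eigenvalue $\lambda\le-C$ satisfies one of*
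$$\lambda\asymp-(\ell_e\ell_f)^{-1/2},\qquad \lambda\asymp-\ell_e^{-2/3},\qquad \lambda\asymp-\ell_f/\ell_e$$
*for some finite edges $e,f$.*

For example, take a negative block with $i$ even, $a_i\asymp\varepsilon$ and $a_j\asymp\varepsilon^\beta$, where $0\le\beta\le1$. It gives an eigenvalue $\asymp-\varepsilon^{-\gamma}$, with
$$\gamma=\max\{\tfrac23,\tfrac{1+\beta}2\}\quad(j\text{ even}),\qquad \gamma=\min\{\tfrac23,1-\beta\}\quad(j\text{ odd}).$$
If $j$ is a lead, then $\gamma=2/3$. With two scales we have $\beta\in\{0,1\}$, so $\gamma\in\{0,\frac23,1\}$. This proves the conjecture of [BBK] for finite as well as infinite long edges. For general $\beta$, every $\gamma\in(0,1]$ occurs, already for two intervals joined by (1).

### 2.4 Leading coefficients

Let $A,B$ be intervals of indices that are equal or disjoint. Define
$$W_A^B=\{v_A:\ v\in V_{\max A},\ \theta(v,V_{\min B-1})=0\},$$
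and define a pairing on $W_A^B\times W_B^A$ by
$$\theta_{AB}(v_A,v'_B)=\theta(v,v').$$
It is well defined: if $v_A=0$, then $v\in V_{\min A-1}$ and so $\theta(v,v')=0$. The same holds if $v'_B=0$.

Given positive weights $w_i$, equip these spaces with the norms $\|v\|_w^2=\sum w_i|v_i|^2$. If $A$ precedes $B$, let $\mathcal S_{AB}(w)$ be the multiset of nonzero singular values of $\theta_{AB}$. If $A=B$, let it consist of the moduli of the negative eigenvalues of $\theta_{AA}$.

Call a sequence of metrics *regular* if it stays in one chamber and all of $a_i$, $a_i/a_j$, $a_j^3/a_i$, for finite channels, converge in $[0,\infty]$. Every sequence has a regular subsequence.

A *short class* $A$ is a maximal set of channels of one parity whose lengths tend to zero and are mutually comparable. It is an interval of indices. Write $a_i\sim r_i\varepsilon_A$ for $i\in A$, with constants $r_i>0$.

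A pair $(A,B)$ is *admissible* if $A$ is an even short class and $B$ is as in the next table. The table also defines a scale $\sigma_{AB}\to\infty$ and weights $w_j(x)$, $x>0$, on $B$. On $A$ we always put $w_i(x)=x^2r_i$.

| Type | $B$ | $\sigma_{AB}$ | $w_j(x)$ |
|---|---|---|---|
| I | even short class, $\varepsilon_A\lesssim\varepsilon_B\ll\varepsilon_A^{1/3}$ | $(\varepsilon_A\varepsilon_B)^{-1/4}$ | $x^2r_j$ |
| II | all $j$ with $b_j:=\lim a_j\varepsilon_A^{-1/3}>0$, if there are any | $\varepsilon_A^{-1/3}$ | $x\tanh(xb_j)$ (even), $x\coth(xb_j)$ (odd) |
| III | odd short class, $\varepsilon_A\ll\varepsilon_B\ll\varepsilon_A^{1/3}$ | $(\varepsilon_B/\varepsilon_A)^{1/2}$ | $1/r_j$ |

List $\mathcal S_{AB}(w(x))$ as $s_1(x)\ge s_2(x)\ge\cdots$. By min–max, each $s_r$ is continuous and $xs_r(x)$ is nonincreasing. Hence $s_r(x)=1$ has exactly one solution $x_r^{AB}$.

**Theorem 3.** *Along a regular sequence, the eigenvalues that escape to $-\infty$ are, with multiplicity,*
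$$-(x_r^{AB}\sigma_{AB})^2(1+o(1)),\qquad (A,B)\text{ admissible}.$$
*The rest of the spectrum is uniformly bounded below. The pair $(A,B)$ contributes one eigenvalue for each negative block in $A\times B$. In the following cases the coefficients are explicit in terms of $s=s_r(1)$.*

| Type | $(x_r^{AB})^2$ | Limiting $L^2$ mass |
|---|---|---|
| I, $A=B$ | $s$ | $1$ on $A$ |
| I, $A\ne B$ | $s$ | $\frac12$ on $A$, $\frac12$ on $B$ |
| II, all $b_j=\infty$ | $s^{4/3}$ | $\frac23$ on $A$, $\frac13$ on $B$ |
| III | $s^2$ | $1$ on $A$ |

*The last column holds for the normalized eigenfunctions, provided $\sigma_{A'B'}/\sigma_{AB}$ tends to $0$ or $\infty$ for every other contributing pair $(A',B')$.*

The $\frac23:\frac13$ split was found for two edges in [BBK].

**Remark.** In the setting and notation of [BBKR], Theorem 3 recovers their counts and their $\varepsilon^{-1}$ coefficients. For the $\varepsilon^{-2/3}$ coefficients, their matrix $\Xi$ must in general be replaced by
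$$W_2^*\Theta_{21}^*(V_2^*J_2V_2)^{-1}\Theta_{21}W_2 .$$
The two agree when their space $X_2$ is supported on the leads.

To see the difference, take even channels $1,2$ of length $\varepsilon$ and a lead $3$. Let $V$ have the basis $e_1,(e_2+e_3)/\sqrt2$, in which $\theta=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The equation for $\lambda=-\kappa^2$ is $z(z+\kappa)=2$ with $z=\kappa\tanh\kappa\varepsilon$. So $\kappa^3\varepsilon\to2$, whereas the unmodified formula gives $1$.

### 2.5 The limit without non-resonance

Split the edges into *short* ones, with $\ell_e\le\varepsilon$, and *long* ones, with $\ell_e\ge\ell_0>\varepsilon$. Leads are long. Let $A$, $B$ and $M$ now denote all short even, all short odd, and all long channels. Regroup the boundary data as
$$\mathbf x=(F_A,G_B),\qquad \mathbf y=(G_A,-F_B),\qquad \mathbf w=(F_M,G_M),$$
and set
$$\widetilde{\mathcal L}=\{\mathbf w:(\mathbf x,0,\mathbf w)\in\mathcal L\text{ for some }\mathbf x\},\qquad \mathcal K=\{\mathbf x:(\mathbf x,0,0)\in\mathcal L\}.$$
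The subspace $\widetilde{\mathcal L}$ is Lagrangian. It defines a Laplacian $\widetilde H$ on the long edges, which is the limit operator of [BLS]. Let
$$E=\{\Phi\in\mathbb C^A:\ (\Phi,\Psi)\in\mathcal K\text{ for some }\Psi\in\mathbb C^B\}.$$
The non-resonance condition [BLS, Condition 3.2] says exactly that $E=0$.

Regard $E$ as a subspace of $\mathcal H$, consisting of functions that are constant on each short edge and vanish elsewhere. The induced norm is $\|\Phi\|_a^2=\sum a_i|\Phi_i|^2$. Define an operator $X=X_\ell\le0$ on $E$ by
$$\langle X\Phi,\Phi\rangle_a=-\min\{\|\Psi\|_a^2:\ (\Phi,\Psi)\in\mathcal K\}.$$

**Theorem 4.** *Let $q$ be a bounded real potential, $q_E$ its compression to $E$, and $\zeta\notin\mathbb R$. Then*
$$\Big\|(H+q-\zeta)^{-1}-\big[(\widetilde H+q-\zeta)^{-1}\oplus(X+q_E-\zeta)^{-1}\oplus0\big]\Big\|\le C\sqrt\varepsilon .$$
*The constant depends only on the graph, its vertex conditions, $\ell_0$, $\zeta$ and a bound for $\|q\|_\infty$.*

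*The operator $X$ has one zero eigenvalue for each null singleton in $A$, one eigenvalue $\asymp-a_j/a_i$ for each pair $(i,j)\in A\times B$ of Lemma 1, and no others.*

The rate $\sqrt\varepsilon$ is optimal. To see this, apply the resolvent to the constant function on a Neumann interval subdivided into a short and a long edge.

Finally, take the setting of [BLS]. The graph is compact, and a sequence of metrics $\ell$ tends to $\widetilde\ell$, where some $\widetilde\ell_e$ vanish. The surviving edges are identified with their limits by unitary rescaling. The potentials are uniformly bounded and converge uniformly on the surviving edges. Let $H_\infty$ be $\widetilde H+q$ at the limiting data.

**Theorem 5.** *For a sequence in one chamber, the following are equivalent.*

1. *$(H+q-\zeta)^{-1}-[(H_\infty-\zeta)^{-1}\oplus0]\to0$ in norm for all $\zeta\notin\mathbb R$.*
2. *The spectrum of $H+q$ converges locally, with multiplicities, to that of $H_\infty$.*
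3. *$A$ contains no null singleton, and $a_j/a_i\to\infty$ for every pair $(i,j)\in A\times B$ of Lemma 1.*

*If the short edges have comparable lengths, these hold if and only if $E=0$. Hence the non-resonance condition is necessary and sufficient for either kind of convergence as $\ell\to\widetilde\ell$ without restriction.*

## 3. Proof of the structure theorem

**Proof of Lemma 1.** Let $J=\{j:V_j\ne V_{j-1}\}$. Choose $u_j\in V_j\setminus V_{j-1}$ for $j\in J$, and put $u_j=e_j$ otherwise. We may rescale a basis vector of $V$, or add to it a multiple of an earlier one.

Let $i=\min J$. If $\theta(u_i,V)=0$, split off a null singleton. Otherwise let $j$ be the least index with $\theta(u_i,u_j)\ne0$.

If $j=i$, normalize $\theta[u_i]=\pm1$. Then subtract multiples of $u_i$ to make the later vectors $\theta$-orthogonal to it.

If $j>i$, then $\theta[u_i]=0$. Normalize $\theta(u_i,u_j)=1$ and replace $u_j$ by $u_j-\frac12\theta[u_j]u_i$, which makes $\theta[u_j]=0$. Replace each other $u_k$ by
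$$u_k-\theta(u_k,u_j)u_i-\theta(u_k,u_i)u_j .$$
This is permitted because $\theta(u_k,u_i)=0$ for $k<j$. The new vector is $\theta$-orthogonal to $u_i$ and $u_j$.

In each case, continue with the remaining vectors.

For uniqueness, note that $V_p$ is spanned by the $u_j$ with $j\in J$ and $j\le p$. So the rank of $\theta$ on $V_p\times V_q$ is the number of nonzero $\Pi_{ij}$ with $i\le p$ and $j\le q$. These ranks determine the positions of the nonzero entries. The inertias of $\theta|_{V_p}$ determine the signs. ∎

**Proof of Theorem 1.** By our ordering, $I(s)=\{i:a_i>s\}$ is an interval of indices for every $s>0$. View $g(s)$ as a vector in $\mathbb C^{I(s)}$, and put
$$(Tg)(s)=U_{I(s)}\,g(s),$$
where $U_I$ is the principal submatrix. Since $U$ is triangular and $I$ is an interval, $(U_I)^{-1}=(U^{-1})_I$. Thus $T^{-1}$ is given by the same construction applied to $U^{-1}$, and $\|T^{\pm1}\|^2\le K$.

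In components,
$$(Tg)_i=\sum_{j\ge i}U_{ij}g_j\quad\text{on }(0,a_i),$$
where each $g_j$ is restricted or extended by zero.

Let $g\in\mathcal H^1$. If $j\ge i$ and $a_j<a_i$, then channel $j$ is odd. So $g_j(a_j)=0$, and its extension by zero lies in $H^1$. If channel $i$ is odd, then every $j\ge i$ is odd with $a_j\le a_i$, so $(Tg)_i(a_i)=0$. The same arguments apply to $T^{-1}$. Therefore $T\mathcal H^1=\mathcal H^1$, and
$$(Tg)'=Tg',\qquad (Tg)(0)=Ug(0).$$
It follows that $(Tg)(0)\in V$ if and only if $g(0)\in\mathbb C^J$, and in that case
$$h[Tg]=\|Tg'\|^2+\langle\Pi g(0),g(0)\rangle .$$
This gives the form inequalities. The min–max principle gives the eigenvalue inequalities. ∎

## 4. Proof of Theorem 2

**The counting formula.** Put $\lambda_*=(\pi/4L)^2$. Consider $\lambda<0$, and also $0\le\lambda\le\lambda_*$ if $L<\infty$. On channel $i$, let $\phi_i$ solve $-\phi_i''=\lambda\phi_i$ with $\phi_i(0)=1$ and the far-end condition (decay on a lead). Put $z_i=-\phi_i'(0)$.

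For $\lambda=-\kappa^2$,
$$z_i=\begin{cases}\kappa\tanh\kappa a_i\asymp\min(\kappa,\kappa^2a_i),&\text{even},\\ \kappa\coth\kappa a_i\asymp\max(\kappa,1/a_i),&\text{odd}.\end{cases}\tag{2}$$
For $0<\lambda=p^2\le\lambda_*$,
$$z_i=\begin{cases}-p\tan pa_i\asymp-\lambda a_i,&\text{even},\\ p\cot pa_i\asymp1/a_i,&\text{odd}.\end{cases}\tag{3}$$

Write $f_i=f_i^0+F_i\phi_i$ with $f^0(0)=0$. Integration by parts gives
$$(h-\lambda)[f]=(h-\lambda)[f^0]+\theta[F]+\sum z_i|F_i|^2 .$$
The first term is nonnegative by the Poincaré inequality. So the number of eigenvalues below $\lambda$ is given by the standard formula (cf. [BL, Hu])
$$N(\lambda)=n_-\big((\theta+Z)|_V\big),\qquad Z=\operatorname{diag}(z_i),\tag{4}$$
where $n_-$ is the negative index. We apply it to each block of $H^t$, for $t=K^{\pm1}$.

**Negative eigenvalues.** For $\lambda<0$ all $z_i$ are positive, so only negative blocks contribute. Such a block contributes $1$ exactly when $z_iz_j<t^2$. The product $z_iz_j$ is strictly increasing in $\kappa$. By (2) and the ordering of the channels,
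$$z_iz_j\asymp\begin{cases}\min(\kappa^2,\ \kappa^3a,\ \kappa^4ab),&\text{even–even},\\ \max\{\min(\kappa^2,\kappa^3a),\ \min(\kappa/b,\kappa^2a/b)\},&\text{even–odd},\\ \max(\kappa^2,\ \kappa/b,\ 1/(ab)),&\text{odd–odd}.\end{cases}$$

In the first two cases every monomial has degree at least one in $\kappa$. So $z_iz_j=t^2$ has exactly one root, and this root is comparable to the point where the right side equals $1$. This gives the first two rows of the table.

In the third case any root satisfies $\kappa\lesssim\min(1,b)$. If $ab>\tau$ and $\tau$ is large enough, a root exists and $\kappa\asymp\min(1,b)$.

**Eigenvalues in $[0,\lambda_*)$.** Let $L<\infty$ and use (3).

- An even singleton of sign $-1$ and an even–odd pair each have index $1$ on $(0,\lambda_*]$. They give no further eigenvalue.
- An even null singleton gives only the eigenvalue $0$.
- An even singleton of sign $+1$, or an even pair, gains one unit of index exactly when $z_iz_j>t^2$. Here $z_iz_j\asymp\lambda^2ab$. So its first nonnegative eigenvalue $\nu$ satisfies $\min(\nu,\lambda_*)\asymp\min((ab)^{-1/2},\lambda_*)$, and it has no later eigenvalue below $\lambda_*$.
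- An odd–odd negative block has index at most $1$ for all $\lambda\le\lambda_*$. Since $z_iz_j\gtrsim1/(ab)$, its index is $0$ if $ab\le1/\tau$ and $\tau$ is large enough.
- The remaining singletons, and the channels outside $J$, have no eigenvalue below $\lambda_*$.

Termwise inequalities $\lesssim$ between lists are preserved by sorting. Together with Theorem 1, the above therefore gives
$$\min(\mu_k^{1/\tau},\lambda_*)\lesssim\min(\lambda_k,\lambda_*)\lesssim\min(\mu_k^\tau,\lambda_*).\tag{5}$$

**Conclusion.** If $L=\infty$, then $\lambda_*=0$ and $\lambda_k\le0$, so (5) is the required estimate.

Let $L<\infty$. The eigenvalues $\lambda_k^D$ for $V=0$ are those of at most $m$ separate intervals, and $\lambda_k^D\asymp k^2/L^2$. Their form domain has codimension at most $m$ in that of $H$. Hence $\lambda_k\le\lambda_k^D$, and $\lambda_k\ge\lambda_{k-m}^D$ for $k>m$.

For $k>2m$ this gives $\lambda_k\asymp k^2/L^2$, as required, since the list has at most $m$ finite entries. For $k\le2m$ we have $\lambda_k\lesssim\lambda_*\asymp k^2/L^2$, so (5) gives the estimate.

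The last assertion of the theorem follows because the entries that depend on $\tau$ lie in $[-1,0)$. ∎

## 5. Proof of Theorem 3

In the basis of Lemma 1, the space $W_A^B$ has the basis
$$\{(u_i)_A:\ i\in J\cap A,\ i\text{ null or }i^*\ge\min B\}.\tag{6}$$
In these bases $\theta_{AB}$ is the corresponding submatrix of $\Pi$. So $\mathcal S_{AB}$ has one element for each negative block in $A\times B$.

Multiplying the weights on $A$ and $B$ by $\rho$ and $\rho'$ multiplies $\mathcal S_{AB}$ by $(\rho\rho')^{-1/2}$. This gives the explicit formulas for $x_r^{AB}$. Writing $z(\kappa)$ for the weights (2), it also gives
$$\mathcal S_{AB}(z(\sigma_{AB}x))\to\mathcal S_{AB}(w(x))\tag{7}$$
locally uniformly in $x>0$.

We now count eigenvalues at an arbitrary scale $\sigma\to\infty$, passing to subsequences so that all limits below exist. Diagonal scaling followed by a Schur complement is a standard device (see, for example, [UB]). Here Lemma 1 supplies the invertibility that it requires.

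**Step 1: clusters.** Partition the channels into intervals, called clusters. These are the short classes $I$ with $\sigma\varepsilon_I\to0$, together with the set $I_0$ of all remaining channels, if it is nonempty. Put
$$\rho_I=\sigma^2\varepsilon_I\ \ (I\text{ even}),\qquad \rho_{I_0}=\sigma,\qquad \rho_I=1/\varepsilon_I\ \ (I\text{ odd}),$$
and $\rho_i=\rho_I$ for $i\in I$. By (2),
$$z_i(\sigma x)/\rho_i\to\omega_i(x)\in(0,\infty).$$
Moreover $\rho_I/\rho_{I'}\to0$ whenever $I$ precedes $I'$.

Call clusters $A\le B$ a *critical pair* if $\rho_A\rho_B\to\gamma_{AB}\in(0,\infty)$. Each cluster lies in at most one critical pair. In such a pair $\rho_A$ is bounded, so $A$ is an even short class. According as $B$ is an even class, $I_0$, or an odd class, criticality means
$$\sigma^4\varepsilon_A\varepsilon_B\asymp1,\qquad \sigma^3\varepsilon_A\asymp1,\qquad\text{or}\qquad\sigma^2\varepsilon_A/\varepsilon_B\asymp1 .$$
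In the first and third cases, $\sigma\varepsilon_B\to0$ is equivalent to $\varepsilon_B^3\ll\varepsilon_A$. In the third case, $\sigma\to\infty$ is equivalent to $\varepsilon_A\ll\varepsilon_B$. In the second case, $I_0=\{j:b_j>0\}$. Thus the critical pairs are exactly the admissible pairs with $\sigma/\sigma_{AB}\to c_{AB}\in(0,\infty)$.

**Step 2: the limit matrix.** Let $R=\operatorname{diag}(\rho_i)$, and substitute $F=UR^{-1/2}\xi$ in (4), with $\xi\in\mathbb C^J$. The form $\theta+Z(\sigma x)$ becomes $P+\Gamma$, where
$$P_{ij}=\frac{\Pi_{ij}}{\sqrt{\rho_i\rho_j}},\qquad \Gamma[\xi]=\sum_i\frac{z_i(\sigma x)}{\rho_i}\,\big|(R^{1/2}UR^{-1/2}\xi)_i\big|^2 .$$
Since $U$ is upper triangular, $R^{1/2}UR^{-1/2}$ converges to the block diagonal part of $U$. Hence $\Gamma$ converges to the positive definite form
$$\sum_I\Big\|\sum_{i\in J\cap I}\xi_i(u_i)_I\Big\|^2_{\omega(x)} .$$

Let $J_\infty$ consist of the non-null $i\in J$ with $\rho_i\rho_{i^*}\to0$, and let $J'=J\setminus J_\infty$. The matrix $P$ respects this splitting. Its restriction to $J'$ converges. Its restriction to $J_\infty$ is invertible, with inverse tending to $0$, and has a fixed negative index $\nu$.

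Since $\Gamma$ is bounded, the $J_\infty$ block of $P+\Gamma$ eventually has the same properties. Its Schur complement therefore converges to
$$Q(x)=\lim\,(P+\Gamma)|_{\mathbb C^{J'}} .$$
Whenever $Q(x)$ is invertible, we eventually have
$$N(-\sigma^2x^2)=\nu+n_-(Q(x)).\tag{8}$$

**Step 3: the blocks of $Q(x)$.** A cluster that lies in no critical pair gives a positive definite block.

Let $(A,B)$ be critical. An index $i\in J\cap A$ belongs to $J'$ exactly when it is null or $i^*\ge\min B$. The same holds with $A$ and $B$ exchanged. By (6), if $A\ne B$, the corresponding block is the form
$$\|v\|_{\omega(x)}^2+\|v'\|_{\omega(x)}^2+2\gamma_{AB}^{-1/2}\operatorname{Re}\theta_{AB}(v,v')\quad\text{on }W_A^B\oplus W_B^A .\tag{9}$$
If $A=B$, it is $\|v\|_{\omega(x)}^2+\gamma_{AA}^{-1/2}\theta_{AA}[v]$ on $W_A^A$.

By scaling and (7),
$$\gamma_{AB}^{-1/2}\mathcal S_{AB}(\omega(x))=\lim\mathcal S_{AB}(z(\sigma x))=\mathcal S_{AB}(w(c_{AB}x)).$$
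The negative index of the block is the number of elements of this multiset that exceed $1$. The block is singular only when one of them equals $1$. So for all but finitely many $x$, formula (8) eventually reads
$$N(-\sigma^2x^2)=\nu+\#\{(A,B,r):\ (A,B)\text{ critical},\ x_r^{AB}/c_{AB}>x\},\tag{10}$$
where $\nu$ does not depend on $x$.

**Step 4: matching the lists.** Compare the at most $m$ numbers $\sqrt{-\lambda_k}$, for $\lambda_k<0$, with the predicted numbers $x_r^{AB}\sigma_{AB}$. From any subsequence, extract one along which the size of the first list is constant, and all these numbers and their ratios converge in $[0,\infty]$.

Take $\sigma$ to be any member of either list that tends to infinity. Apply (10) at two points close to $1$, one on each side. It shows that the two lists have equally many members asymptotic to $\sigma$. Hence the divergent members of the two sorted lists are termwise asymptotic. Since the original subsequence was arbitrary, the eigenvalue statement follows.

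**Step 5: eigenfunctions.** Let $f$ be an eigenfunction with eigenvalue $-\kappa^2$ belonging to $(A,B)$. Take $\sigma=\kappa$, and write $f(0)=F=UR^{-1/2}\xi$ with $|\xi|=1$.

The equation $(P+\Gamma)\xi=0$ forces $\xi_{J_\infty}\to0$. Along a subsequence, $\xi_{J'}$ then converges to a unit vector in $\ker Q(1)$. Under the stated separation of scales, all blocks other than $(A,B)$ are positive definite. So the limit lies in the $(A,B)$ block, and $z_i|F_i|^2\to0$ for $i\notin A\cup B$.

If $A\ne B$, write the limit as $(v,v')$. Testing the kernel equation for (9) against $(v,0)$ and $(0,v')$ gives $\|v\|_{\omega(1)}=\|v'\|_{\omega(1)}$. Thus $\sum_Az_i|F_i|^2$ and $\sum_Bz_i|F_i|^2$ have the same positive limit.

Finally, direct integration gives
$$2\kappa^2\|f_i\|^2=\Big(1\pm\frac{2\kappa a_i}{\sinh2\kappa a_i}\Big)z_i|F_i|^2 ,$$
with the upper sign on even channels. If $\kappa a_i\to0$, the factor in parentheses tends to $2$ on even channels and to $0$ on odd ones. If $\kappa a_i\to\infty$, it tends to $1$. This gives the stated masses. ∎

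## 6. Proofs of Theorems 4 and 5

### Linear algebra

In the coordinates of §2.5, the symplectic form $\langle G,F'\rangle-\langle F,G'\rangle$ equals
$$\langle\mathbf y,\mathbf x'\rangle-\langle\mathbf x,\mathbf y'\rangle+\Omega(\mathbf w,\mathbf w'),$$
where $\Omega$ is the symplectic form of the long channels.

Since $\mathcal L$ is Lagrangian, its projection to the $\mathbf y$ coordinate is exactly $\mathcal K^\perp$. Counting dimensions gives $\dim\widetilde{\mathcal L}=|M|$. Also $\Omega$ vanishes on $\widetilde{\mathcal L}$. So $\widetilde{\mathcal L}$ is Lagrangian, as shown in [BLS].

Every $(\mathbf x,\mathbf y,\mathbf w)\in\mathcal L$ satisfies
$$\mathbf y\perp\mathcal K,\qquad \operatorname{dist}(\mathbf x,\mathcal K)\le C(|\mathbf y|+|\mathbf w|),\qquad \operatorname{dist}(\mathbf w,\widetilde{\mathcal L})\le C|\mathbf y| .\tag{11}$$
Here norms and orthogonality are Euclidean. Each inequality holds because its left side is a seminorm on $\mathcal L$ that vanishes wherever the right side does. In particular, $C$ is independent of the lengths.

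### The resolvent estimate for $q=0$

We may assume that $\varepsilon$ is small, since both resolvents have norm at most $|\operatorname{Im}\zeta|^{-1}$.

Let $\|g\|=1$ and $f=(H-\zeta)^{-1}g$. Then $-f''=\zeta f+g$, so $\|f\|+\|f''\|\le C$. The trace inequality on the long channels gives $|\mathbf w|\le C$.

For $i\in A$, the condition $f_i'(a_i)=0$ gives
$$G_i=\int_0^{a_i}(\zeta f_i+g_i),\qquad \|f_i-F_i\|\le a_i^2\|f_i''\|.\tag{12}$$
For $j\in B$, the condition $f_j(a_j)=0$ gives
$$-F_j=a_jG_j+\int_0^{a_j}(a_j-s)f_j''(s)\,ds,\qquad \|f_j\|\le a_j^{3/2}|G_j|+a_j^2\|f_j''\|.\tag{13}$$

Put $D=\zeta I_A\oplus I_B$. Let $\hat g_i$ be the mean of $g_i$ for $i\in A$, and let $\hat g_j=0$ for $j\in B$. Then (12) and (13) yield
$$\mathbf y=\operatorname{diag}(a_i)\,(D\mathbf x+\hat g+r),\qquad \|\hat g\|_a\le1,\quad\|r\|_a\le C\varepsilon .\tag{14}$$

Let $P$ now denote the projection onto $\mathcal K$ that is orthogonal for $\langle\cdot,\cdot\rangle_a$. By (11) and (14),
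$$P(D\mathbf x+\hat g+r)=0,\qquad |\mathbf y|\le C\sqrt\varepsilon\,(1+\|\mathbf x\|_a),\tag{15}$$
$$\|\mathbf x-P\mathbf x\|_a\le\sqrt\varepsilon\operatorname{dist}(\mathbf x,\mathcal K)\le C\sqrt\varepsilon+C\varepsilon\|\mathbf x\|_a .\tag{16}$$

In the weighted inner product, the numerical range of $PD|_{\mathcal K}$ lies on the segment from $1$ to $\zeta$. This segment avoids $0$. Hence $PD|_{\mathcal K}$ has an inverse bounded by a constant depending only on $\zeta$, whatever the ratios of the short lengths.

So (15) gives $\|P\mathbf x\|_a\le C(1+\|\mathbf x-P\mathbf x\|_a)$. Combined with (16), this gives $\|\mathbf x\|_a\le C$ for small $\varepsilon$. Returning to (15) and (16), we obtain
$$|\mathbf y|\le C\sqrt\varepsilon,\qquad \|\mathbf x-\mathbf x^0\|_a\le C\sqrt\varepsilon,\tag{17}$$
where $\mathbf x^0=(F^0,G^0)\in\mathcal K$ is the solution of $P(D\mathbf x^0+\hat g)=0$.

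*The short edges.* The equation for $\mathbf x^0$ says that
$$\langle\zeta F^0+\hat g_A,\Phi\rangle_a+\langle G^0,\Psi\rangle_a=0\qquad\text{for all }(\Phi,\Psi)\in\mathcal K .$$
Let $S\Phi$ be the minimizer in the definition of $X$. Then $S$ is linear and $X=-S^*S$. Taking $\Phi=0$ shows that $G^0=SF^0$. Taking $\Psi=S\Phi$ then shows that $(X-\zeta)F^0$ is the orthogonal projection of $g$ onto $E$. By (12), (13) and (17), on the short edges $f$ differs from $F^0$ by $O(\sqrt\varepsilon)$ in $L^2$.

*The long edges.* By (11) and (17), there is $\widetilde{\mathbf w}\in\widetilde{\mathcal L}$ with $|\mathbf w-\widetilde{\mathbf w}|\le C\sqrt\varepsilon$. Choose $\chi$ on the long channels, supported in $[0,\ell_0/4]$, with Cauchy data $\mathbf w-\widetilde{\mathbf w}$ at $0$ and $\|\chi\|_{H^2}\le C\sqrt\varepsilon$. Then $f_M-\chi\in\operatorname{dom}\widetilde H$, and
$$(\widetilde H-\zeta)(f_M-\chi)=g_M+O(\sqrt\varepsilon).$$
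Hence $f_M=(\widetilde H-\zeta)^{-1}g_M+O(\sqrt\varepsilon)$. This proves the estimate for $q=0$.

### Potentials

Let $R_q$ be the resolvent of $H+q$, and let $R^0_q$ be the bracketed operator in Theorem 4. Multiplication by $q$ does not mix short and long edges. So the resolvent identities give
$$R_q=(I-R_qq)R_0,\qquad R_q^0=R_0^0(I-qR^0_q).$$
Therefore
$$R_q-R_q^0=(I-R_qq)(R_0-R_0^0)(I-qR_q^0)=O(\sqrt\varepsilon).$$

### The spectrum of $X$

By the definition of $\mathcal L$, we have $(\Phi,\Psi)\in\mathcal K$ if and only if $\Phi=\sum_{i\in J\cap A}\xi_iu_i$ for some $\xi$, and
$$\langle\Psi,(u_j)_B\rangle=\theta(\Phi,u_j)\qquad\text{for all }j\in J .$$

For $j\notin B$ the left side vanishes, since $B$ is the last interval of indices. These equations say that $\xi_i=0$ unless $i$ is null or $i^*\in B$.

For $j\in J\cap B$, the equation prescribes the $j$-th coordinate of $\eta=U_B^*\Psi$. This coordinate equals $\xi_{j^*}$ if $j$ has a partner in $A$, and is $0$ otherwise. The coordinates $\eta_j$ with $j\notin J$ are free. Thus $E$ is spanned by the $u_i$, $i\in J\cap A$, that are null or have a partner in $B$.

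The lengths increase along $A$ and decrease along $B$. Triangularity of $U$ and $U^{-1}$ therefore gives $\|\Phi\|_a\asymp\|\xi\|_a$ and $\|\Psi\|_a\asymp\|\eta\|_a$. Hence
$$\|\Phi\|_a^2\asymp\sum a_i|\xi_i|^2,\qquad -\langle X\Phi,\Phi\rangle_a\asymp\sum_{i^*\in B}a_{i^*}|\xi_i|^2 .$$
The min–max principle completes the proof of Theorem 4. ∎

### Proof of Theorem 5

No edge of $\widetilde H$ degenerates, so $\widetilde H+q\to H_\infty$ in the norm-resolvent sense. This is the regular case of the convergence theorem of [BLS].

Put $Y=X+q_E$. By Theorem 4, condition 3 says exactly that every eigenvalue of $Y$ tends to $-\infty$. This holds vacuously when $E=0$.

If condition 3 holds, then $(Y-\zeta)^{-1}\to0$, and Theorem 4 gives condition 1. Condition 1 implies condition 2 by convergence of Riesz projections.

Suppose condition 3 fails. Along a subsequence, all eigenvalues of $Y$ converge in $[-\infty,\infty)$, and at least one has a finite limit $\lambda_0$. Apply Theorem 4 to the Riesz projections of the resolvents around $(\lambda_0-\zeta)^{-1}$. In every sufficiently small interval about $\lambda_0$, the operator $H+q$ eventually has as many eigenvalues as $H_\infty\oplus Y$. This number exceeds the multiplicity of $\lambda_0$ for $H_\infty$, so condition 2 fails.

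If the short lengths are comparable, no ratio $a_j/a_i$ of short lengths tends to infinity. Condition 3 then holds only when $E=0$. Finally, every $\widetilde\ell$ can be approached with comparable short lengths, and every sequence splits into finitely many subsequences that each lie in one chamber. This proves the last assertion. ∎
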